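\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\triangleright}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\bs}{\bar\sigma}
\newcommand{\one}[1]{{#1}_{\scriptscriptstyle(1)}}
\newcommand{\two}[1]{{#1}_{\scriptscriptstyle(2)}}
\newcommand{\three}[1]{{#1}_{\scriptscriptstyle(3)}}
\allowdisplaybreaks

\title{\bf Bisections and translations on Hopf algebroids}
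\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parskip=.75ex

\begin{quote}{\bf Abstract} We give a short proof of the theorem of Han and Majid that the left bisections of a left Hopf algebroid $\CL$ form a group $\CB(\CL)$, including their formula for the inverse. Multiplying by a bisection amounts to pulling back along an algebra endomorphism of $\CL$, its right translation. This endomorphism is bijective because it is the Hopf-Galois map of $\CL$ tensored with a module. The proof uses only the axioms, with no flatness hypothesis and none of the usual identities for the inverse Hopf-Galois map. Translations also give short proofs that $\CB(\CL)$ and $\Aut(\CL)$ form a group crossed module, and that 1-cochains act on 2-cocycles so as to define the non-Abelian cohomology $\CH^2(\CL,B)$.
\end{quote}

\begin{quote}2020 Mathematics Subject Classification: 16T05, 16T15, 18G45\end{quote}

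\section{\bf Introduction}

A bisection of a groupoid is a set of arrows containing exactly one arrow out of each object and exactly one arrow into each object. Such sets form a group, which for the Ehresmann groupoid of a principal bundle is the group of bundle automorphisms \cite{Mac}. In noncommutative geometry, the groupoid is replaced by a Hopf algebroid $\CL$ over an algebra $B$, and Han and Majid \cite{HM} defined left bisections in this setting as certain maps $\sigma:\CL\to B$. Their main theorem on these \cite[Thm.~3.2]{HM} says that they form a monoid $\CB(\CL)$ for every left bialgebroid, and a group when $\CL$ is a left Hopf algebroid in the sense of Schauenburg \cite{Sch}. The latter means only that a Hopf-Galois map $\lambda$ is bijective, so there need not be an antipode with which to invert $\sigma$. The proof in \cite{HM}, which is the only one we know in this generality, is by direct verification. One checks the axioms for a product, writes down a candidate inverse in terms of $\lambda^{-1}$, checks the axioms again for this, and then checks both inverse laws. The calculations for the inverse rest in turn on a list of identities for $\lambda^{-1}$ from \cite[Prop.~3.7]{Sch}.

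Our purpose is to show that these calculations and identities can all be avoided. A left bisection $\sigma$ comes with an automorphism $\phi_\sigma$ of $B$, and we attach to it an algebra endomorphism $R_\sigma$ of $\CL$ in terms of which the product of bisections is
\[ \sigma*\eta=\phi_\sigma\circ\eta\circ R_\sigma. \]
Bisections pull back along such endomorphisms, so they are closed under the product. The key point is Lemma~\ref{lem:galois}, that {\em $R_\sigma$ is just $\lambda$ tensored over $\CL$ with the module $\CL/\ker\sigma$}. Hence $R_\sigma$ is bijective whenever $\lambda$ is. Pulling back the counit along $R_\sigma^{-1}$ then gives an inverse of $\sigma$ which is a bisection by construction. This yields the full statement as Theorem~\ref{thm:main}, with the formula for the inverse as an output. The whole argument is in Section~\ref{sec:group}.

The ingredients have familiar antecedents. Translations by bisections are standard for groupoids \cite[Sec.~1.4]{Mac}, and for a Hopf algebra they are the winding automorphisms defined by a character, see \cite{BG}. For bialgebroids, functionals that act by algebra automorphisms occur as the `twists' of B\"ohm \cite[Def.~4.1]{Bo1} and of Dabrowski, Landi and Zanchettin \cite{DLZ}, but there invertibility is part of the definition. Bisections of Ehresmann-Schauenburg bialgebroids were related to comodule algebra automorphisms by Han and Landi \cite{HL}. Han and Schauenburg \cite{HS1} have a version of this for vertical bisections and Galois extensions by Hopf algebroids, in which the group property is taken as known. It is also standard to regard a character as a module structure on the base \cite{Bo2}, and to consider the Hopf-Galois map with coefficients in a module \cite{Sch,BLV}. What we add is to recognise $R_\sigma$ as such a map and to deduce the theorem from this.

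The same point of view shortens two further general results of \cite{HM}. In Section~\ref{sec:crossed}, the adjoint automorphism of a bisection is written as a left translation followed by an inverse right translation, and the crossed module of \cite[Prop.~3.5]{HM} follows by composing maps. In Section~\ref{sec:coh}, we obtain the action on 2-cocycles in \cite[Thm.~3.8]{HM} by transporting an associative product along a left translation. This last idea is the usual gauge equivalence of crossed products, as in \cite{Doi} for Hopf algebras and \cite{BB} for bialgebroids; see also \cite{HS2} for cleft extensions without an antipode.

\section{\bf Preliminaries}

We first describe the geometric picture, which serves only as motivation, and then fix our conventions. Algebras are over a field $k$, and algebras and algebra maps are unital.

\subsection{Recap of classical translations}

Let $\CG$ be a groupoid with source $s$ and target $t$, where $gh$ is defined if $s(g)=t(h)$. View a bisection as a section $\sigma$ of $s$ for which $\phi=t\circ\sigma$ is bijective. Its left and right translations \cite{Mac} are
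\[ g\mapsto\sigma(t(g))\,g,\qquad g\mapsto g\,\sigma(\phi^{-1}(s(g))). \]
The existence of inverses in $\CG$ can be expressed by saying that $(g,h)\mapsto(gh,h)$ is a bijection from composable pairs to pairs with the same source. This map fixes $h$, so it remains a bijection when $h$ is confined to the image of $\sigma$. On either side, $h$ is then determined by the other entry of the pair, and what remains is the right translation. In the algebraic setting, confining $h$ in this way will become tensoring with $\CL/\ker\sigma$.

\subsection{Recap of Hopf algebroids}

We follow \cite{Bo2,Sch} in the notation of \cite{HM}. Let $\CL$ be an algebra with algebra maps $s:B\to\CL$ and $t:B^{op}\to\CL$ whose images commute. Regard $\CL$ as a $B$-bimodule by $b.X.c=s(b)t(c)X$, so that
\[ t(b)X\ot_B Y=X\ot_B s(b)Y. \]
Here and below, $b,c\in B$ and $X,Y,Z\in\CL$ are arbitrary. A {\em left bialgebroid} structure consists of $B$-bimodule maps $\Delta:\CL\to\CL\ot_B\CL$, written $\Delta X=\one X\ot_B\two X$, and $\eps:\CL\to B$, such that $\Delta$ is coassociative with counit $\eps$ and
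\begin{gather}
\one X t(b)\ot_B\two X=\one X\ot_B\two X s(b),\label{tak}\\
\Delta(1)=1\ot_B1,\qquad \Delta(XY)=\one X\one Y\ot_B\two X\two Y,\label{mult}\\
\eps(1)=1,\qquad \eps(XY)=\eps(Xt(\eps(Y)))=\eps(Xs(\eps(Y))).\label{counit}
\end{gather}
In particular, $\Delta(s(b))=s(b)\ot_B1$, $\Delta(t(b))=1\ot_Bt(b)$ and $\eps(Xs(b))=\eps(Xt(b))$. When a formula involves both $\Delta X$ and $\Delta Y$, we fix a representative of one while applying (\ref{tak}) to the other.

The space $\CL^\vee$ of linear maps $f:\CL\to B$ with $f(t(b)X)=f(X)b$ is an algebra \cite{Swe} under
\begin{equation}\label{star}
(f*g)(X)=f(s(g(\one X))\two X).
\end{equation}
Indeed, both bracketings of $f*g*h$ send $X$ to $f\big(s(g(s(h(\one X))\two X))\three X\big)$, and the counit axioms make $\eps$ the identity element.

\begin{defi}{\rm\cite{Sch}.} Let $\CL\ot_{B^{op}}\CL$ be the tensor product with $Xt(b)\ot_{B^{op}}Y=X\ot_{B^{op}}t(b)Y$. A {\em left Hopf algebroid} is a left bialgebroid for which the Hopf-Galois map
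\[ \lambda:\CL\ot_{B^{op}}\CL\to\CL\ot_B\CL,\qquad X\ot_{B^{op}}Y\mapsto\one X\ot_B\two XY \]
is bijective. One then writes $X_+\ot_{B^{op}}X_-=\lambda^{-1}(X\ot_B1)$.
\end{defi}

Note that $\lambda$ is a map of right $\CL$-modules, where $\CL$ acts by multiplication on the second factor.

\section{\bf Bisections via translations}

Throughout this section, $\CL$ is a left bialgebroid over $B$.

\subsection{The group of left bisections}\label{sec:group}

\begin{defi}\label{def:bis}{\rm\cite[Def.~3.1]{HM}.} The set $\CB(\CL)$ of {\em left bisections} consists of the linear maps $\sigma:\CL\to B$ with $\sigma(1)=1$ and
\begin{itemize}
\item[(1)] $\sigma(t(b)X)=\sigma(X)b$;
\item[(2)] $\phi_\sigma:=\sigma\circ s$ is an algebra automorphism of $B$;
\item[(3)] $\sigma(XY)=\sigma(Xt(\sigma(Y)))=\sigma(Xs(\phi_\sigma^{-1}(\sigma(Y))))$.
\end{itemize}
Those with $\phi_\sigma=\id$ are called {\em vertical} and form the subset $\CB_{ver}(\CL)$.
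\end{defi}

The counit is a vertical left bisection. The first equality in (3) shows that $\sigma(XY)$ depends on $Y$ only through $\sigma(Y)$, so given (2) it implies the second. It also gives $\sigma(s(b)X)=\sigma(t(\sigma(X))s(b))=\phi_\sigma(b)\sigma(X)$. Hence $\bs:=\phi_\sigma^{-1}\circ\sigma$ obeys
\begin{equation}\label{bar}
\bs(s(b)X)=b\,\bs(X),\qquad \bs(XY)=\bs(Xs(\bs(Y))).
\end{equation}
We start with the fact that bisections can be pulled back.

\begin{lem}\label{lem:pull}
Let $F:\CL\to\CL$ be an algebra map with $F\circ s=s\circ\alpha$ and $F\circ t=t\circ\beta$, where $\alpha,\beta\in\Aut(B)$. If $\eta$ is a left bisection then so is $\eta'=\beta^{-1}\circ\eta\circ F$, with $\phi_{\eta'}=\beta^{-1}\circ\phi_\eta\circ\alpha$.
\end{lem}
\begin{proof}
Clearly $\eta'(1)=1$ and $\eta'\circ s$ is as stated. For (1) and the first equality in (3),
\begin{align*}
\eta'(t(b)X)&=\beta^{-1}\big(\eta(F(X))\beta(b)\big)=\eta'(X)b,\\
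\eta'(Xt(\eta'(Y)))&=\beta^{-1}\circ\eta\big(F(X)\,t(\eta(F(Y)))\big)=\beta^{-1}\circ\eta\big(F(X)F(Y)\big)=\eta'(XY).\qedhere
\end{align*}
\end{proof}

The {\em right translation} of a left bisection $\sigma$ is the map
\begin{equation}\label{R}
R_\sigma:\CL\to\CL,\qquad R_\sigma(X)=t(\bs(\two X))\one X,
\end{equation}
which is well defined by the first part of (\ref{bar}).

\begin{lem}\label{lem:R}
$R_\sigma$ is an algebra map with $R_\sigma\circ s=s$ and $R_\sigma\circ t=t\circ\phi_\sigma^{-1}$. For all $f\in\CL^\vee$,
\begin{equation}\label{prodR}
\sigma*f=\phi_\sigma\circ f\circ R_\sigma.
\end{equation}
\end{lem}
\begin{proof}
The values on $s(b)$ and $t(b)$ are read off from their coproducts. Next,
\[ R_\sigma(XY)=t\big(\bs(\two Xs(\bs(\two Y)))\big)\one X\one Y=t(\bs(\two X))\one X\,t(\bs(\two Y))\one Y=R_\sigma(X)R_\sigma(Y), \]
where the 1st step uses (\ref{bar}) and the 2nd uses (\ref{tak}). Both sides of (\ref{prodR}) send $X$ to $\phi_\sigma(f(\one X))\sigma(\two X)$.
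\end{proof}

The Hopf condition enters only through the following lemma.

\begin{lem}\label{lem:galois}
If $\CL$ is a left Hopf algebroid then $R_\sigma$ is bijective, with $R_\sigma^{-1}(X)=X_+t(\sigma(X_-))$.
\end{lem}
\begin{proof}
By (3), $\ker\sigma$ is a left ideal. Let $M$ be the left $\CL$-module $\CL/\ker\sigma$ and $e\in M$ the class of $1$. Since $\sigma\circ t=\id$ and $\sigma\circ s=\phi_\sigma$, both $b\mapsto t(b)e$ and $b\mapsto s(b)e$ are bijections $B\to M$, and
\[ Ye=t(\sigma(Y))e=s(\bs(Y))e. \]
Thus $M$ is free on $e$, both over $B^{op}$ acting by $t$ and over $B$ acting by $s$. Hence $X\mapsto X\ot e$ identifies $\CL$ with each of $\CL\ot_{B^{op}}M$ and $\CL\ot_BM$. Applying the functor $(\ )\ot_\CL M$ to the right module maps $\lambda$ and $\lambda^{-1}$ gives mutually inverse maps between these two spaces, namely
\begin{align*}
X\ot_{B^{op}}e&\ \longmapsto\ \one X\ot_B\two Xe=R_\sigma(X)\ot_Be,\\
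X\ot_Be&\ \longmapsto\ X_+\ot_{B^{op}}X_-e=X_+t(\sigma(X_-))\ot_{B^{op}}e.\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:main}{\rm\cite[Thm.~3.2]{HM}.}
For any left bialgebroid $\CL$, the product $*$ makes $\CB(\CL)$ a monoid with identity $\eps$, and $\CB_{ver}(\CL)$ is a submonoid on which $*$ is the opposite convolution product, $(\sigma*\eta)(X)=\eta(\one X)\sigma(\two X)$. If $\CL$ is a left Hopf algebroid then both are groups, and
\begin{equation}\label{inv}
\sigma^{-1}(X)=\phi_\sigma^{-1}\big(\eps(X_+t(\sigma(X_-)))\big).
\end{equation}
\end{thm}
\begin{proof}
Let $\sigma,\eta\in\CB(\CL)$. By (\ref{prodR}) and Lemma~\ref{lem:pull} with $F=R_\sigma$, the product $\sigma*\eta$ is a left bisection with $\phi_{\sigma*\eta}=\phi_\sigma\circ\phi_\eta$. So $\CB(\CL)$ is a submonoid of $\CL^\vee$ and $\CB_{ver}(\CL)$ is the kernel of the homomorphism $\sigma\mapsto\phi_\sigma$. For vertical $\sigma$, (\ref{prodR}) is the stated convolution formula.

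If $\CL$ is a left Hopf algebroid then Lemma~\ref{lem:galois} allows us to apply Lemma~\ref{lem:pull} with $F=R_\sigma^{-1}$, $\alpha=\id$ and $\beta=\phi_\sigma$. Hence
\[ \tau=\phi_\sigma^{-1}\circ\eps\circ R_\sigma^{-1} \]
is a left bisection. It is given by the right hand side of (\ref{inv}), and $\sigma*\tau=\phi_\sigma\circ\tau\circ R_\sigma=\eps$. A monoid in which every element has a right inverse is a group, so $\CB(\CL)$ is a group with $\sigma^{-1}=\tau$. The kernel $\CB_{ver}(\CL)$ is then a normal subgroup.
\end{proof}

\subsection{Crossed module from left and right translations}\label{sec:crossed}

We now bring in the {\em left translation} $T_f(X)=s(f(\one X))\two X$, defined for any $f\in\CL^\vee$. It commutes with multiplication by $t(b)$ on either side, and $T_\eps=\id$. Moreover,
\begin{equation}\label{T}
g\circ T_f=g*f,\qquad \Delta\circ T_f=(T_f\ot_B\id)\circ\Delta,\qquad T_g\circ T_f=T_{g*f}
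\end{equation}
for $f,g\in\CL^\vee$. The first of these is (\ref{star}), the second is coassociativity and the third follows from the other two.

\begin{lem}\label{lem:TR}
Let $\sigma,\eta\in\CB(\CL)$. Then $T_\sigma$ is an algebra map with $T_\sigma\circ s=s\circ\phi_\sigma$ and $T_\sigma\circ t=t$, and
\[ \Delta\circ R_\sigma=(\id\ot_BR_\sigma)\circ\Delta,\qquad R_\eta\circ R_\sigma=R_{\sigma*\eta},\qquad R_\eta\circ T_\sigma=T_\sigma\circ R_\eta. \]
\end{lem}
\begin{proof}
The values of $T_\sigma$ on $s(b),t(b)$ are immediate, while (3) and (\ref{tak}) give
\[ T_\sigma(XY)=s\big(\sigma(\one Xt(\sigma(\one Y)))\big)\two X\two Y=T_\sigma(X)T_\sigma(Y). \]
The first displayed identity in the statement is coassociativity. For the second, (\ref{prodR}) and $\phi_{\sigma*\eta}=\phi_\sigma\circ\phi_\eta$ give $\overline{\sigma*\eta}=\bar\eta\circ R_\sigma$, so $R_\eta(R_\sigma(X))=t(\bar\eta(R_\sigma(\two X)))\one X=R_{\sigma*\eta}(X)$. Both sides of the third send $X$ to $s(\sigma(\one X))R_\eta(\two X)$.
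\end{proof}

Let $\CB(\CL)^\times$ be the group of units of $\CB(\CL)$. As $T_\eps=R_\eps=\id$, both translations of a unit are bijective. The group $\Aut(\CL)$ consists of pairs $(\Phi,\varphi)$ of algebra automorphisms of $\CL$ and $B$ with
\[ \Phi\circ s=s\circ\varphi,\quad \Phi\circ t=t\circ\varphi,\quad \eps\circ\Phi=\varphi\circ\eps,\quad \Delta\circ\Phi=(\Phi\ot_B\Phi)\circ\Delta, \]
and we denote such a pair by $\Phi$. A {\em group crossed module} is a group homomorphism $\mu:G\to N$ with an action $\la$ of $N$ on $G$ by automorphisms, such that $\mu(n\la g)=n\mu(g)n^{-1}$ and $\mu(g)\la h=ghg^{-1}$ for $g,h\in G$ and $n\in N$. The Hopf case of the following is \cite[Prop.~3.5]{HM}.

\begin{prop}\label{prop:crossed}
There is a group crossed module $\CB(\CL)^\times\to\Aut(\CL)$, $\sigma\mapsto(\Ad_\sigma,\phi_\sigma)$, given by
\[ \Ad_\sigma=R_\sigma^{-1}\circ T_\sigma,\qquad \Phi\la\sigma=\varphi\circ\sigma\circ\Phi^{-1}. \]
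For a left Hopf algebroid, $\CB(\CL)^\times=\CB(\CL)$ and $\Ad_\sigma(X)=s(\sigma(\one X))\,{\two X}{}_+\,t(\sigma({\two X}{}_-))$.
\end{prop}
\begin{proof}
Write $R,T,\phi$ for $R_\sigma,T_\sigma,\phi_\sigma$. By Lemmas~\ref{lem:R} and~\ref{lem:TR}, $\Ad_\sigma=R^{-1}\circ T=T\circ R^{-1}$ is an algebra automorphism with $\Ad_\sigma\circ s=s\circ\phi$ and $\Ad_\sigma\circ t=t\circ\phi$. Also, $\eps\circ\Ad_\sigma=\sigma\circ R^{-1}=\phi\circ\eps$ by (\ref{prodR}) with $f=\eps$. The values of $R,T$ on $s(b),t(b)$ show that $R^{-1}\ot T$ and $T\ot R^{-1}$ descend to $\CL\ot_B\CL$. The first of these fixes $\Delta X$, since
\[ R^{-1}(\one X)\ot_Bs(\sigma(\two X))\three X=R^{-1}\big(t(\bs(\two X))\one X\big)\ot_B\three X=\one X\ot_B\two X. \]
Applying the second, we obtain $(\Ad_\sigma\ot_B\Ad_\sigma)\circ\Delta=(T\ot_BR^{-1})\circ\Delta=\Delta\circ\Ad_\sigma$. Hence $\Ad_\sigma\in\Aut(\CL)$. Since left and right translations commute,
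\[ \Ad_{\sigma*\eta}=R_\sigma^{-1}\circ R_\eta^{-1}\circ T_\sigma\circ T_\eta=\Ad_\sigma\circ\Ad_\eta. \]

Next, $\Phi\la\sigma$ is a left bisection by Lemma~\ref{lem:pull}, with $\overline{\Phi\la\sigma}=\varphi\circ\bs\circ\Phi^{-1}$, and $\la$ is clearly an action fixing $\eps$. As $\Phi$ respects $s,t$ and $\Delta$, the definitions of the translations give
\[ T_{\Phi\la\sigma}=\Phi\circ T_\sigma\circ\Phi^{-1},\qquad R_{\Phi\la\sigma}=\Phi\circ R_\sigma\circ\Phi^{-1}. \]
The first of these and $\eta*\sigma=\eta\circ T_\sigma$ show that $\Phi$ acts by an automorphism, and the two together give $\Ad_{\Phi\la\sigma}=\Phi\circ\Ad_\sigma\circ\Phi^{-1}$. The remaining axiom is
\[ \Ad_\sigma\la\eta=\phi\circ\eta\circ R\circ T^{-1}=(\sigma*\eta)\circ T_{\sigma^{-1}}=\sigma*\eta*\sigma^{-1}. \]
The last sentence of the statement follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:galois}.
\end{proof}

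\subsection{Non-Abelian second cohomology by transport of products}\label{sec:coh}

Let $B^e=B\ot B^{op}$ act on both sides of $\CL$ by multiplication with $s(b)t(c)$. By a {\em 2-cochain} we mean a linear map $\Gamma:\CL\ot_{B^e}\CL\to B$ with $\Gamma(s(b)t(c)X,Y)=b\,\Gamma(X,Y)c$. The $B$-bimodule maps $\CL\to B$ and the 2-cochains are algebras under the convolution products
\[ (U\star V)(X)=U(\one X)V(\two X),\qquad (\Gamma\star\Lambda)(X,Y)=\Gamma(\one X,\one Y)\Lambda(\two X,\two Y). \]
Their identities are $\eps$ and $\tilde\eps=\eps\circ m_0$, where $m_0(X,Y)=XY$. Note that $U\star V=V*U$.

\begin{defi}{\rm\cite{Bo2,HM}.} $C^1(\CL,B)$ consists of the convolution invertible $B$-bimodule maps $U:\CL\to B$ with $U(1)=1$ and $U(Xs(b))=U(Xt(b))$. The set $Z^2(\CL,B)$ consists of the convolution invertible 2-cochains $\Gamma$ with
\begin{itemize}
\item[(i)] $\Gamma(X,m_\Gamma(Y,Z))=\Gamma(m_\Gamma(X,Y),Z)$ and $\Gamma(1,X)=\eps(X)=\Gamma(X,1)$;
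\item[(ii)] $\Gamma(X,Ys(b))=\Gamma(X,Yt(b))$,
\end{itemize}
where $m_\Gamma(X,Y):=s(\Gamma(\one X,\one Y))\two X\two Y$.
\end{defi}

We call a left $B^e$-linear map $m:\CL\ot_{B^e}\CL\to\CL$ a {\em colinear product} if
\begin{equation}\label{colin}
\Delta(m(X,Y))=m(\one X,\one Y)\ot_B\two X\two Y.
\end{equation}
The next lemma is the familiar relation between cocycles and crossed products, cf.\ \cite{BB}.

\begin{lem}\label{lem:prod}
The map $\Gamma\mapsto m_\Gamma$ is a bijection from 2-cochains to colinear products, with inverse $m\mapsto\eps\circ m$. Moreover, $\Gamma$ obeys (i) and (ii) if and only if $m_\Gamma$ is associative with unit $1$.
\end{lem}
\begin{proof}
Coassociativity gives (\ref{colin}) for $m_\Gamma$, and $\eps\circ m_\Gamma=\Gamma\star\tilde\eps=\Gamma$. Applying $\eps\ot_B\id$ to (\ref{colin}) gives $m=m_{\eps\circ m}$. Now let $m=m_\Gamma$. By (\ref{colin}),
\begin{align*}
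m(X,m(Y,Z))&=s\big(\Gamma(\one X,m(\one Y,\one Z))\big)\two X\two Y\two Z,\\
m(m(X,Y),Z)&=s\big(\Gamma(m(\one X,\one Y),\one Z)\big)\two X\two Y\two Z.
\end{align*}
So the first part of (i) implies associativity, while the second part says that $1$ is a unit. Conversely, (i) results from applying $\eps$ to the associativity and unit laws. For $a=s(b)$ or $a=t(b)$, these laws also give $m(Y,a)=m(Ya,1)=Ya$ and hence $\Gamma(X,Ya)=\eps(m(X,Y)a)$. This is the same for both choices of $a$, which is (ii).
\end{proof}

\begin{thm}\label{thm:coh}{\rm Cf.\ \cite[Thm.~3.8]{HM}.}
$C^1(\CL,B)$ is a group under convolution and acts from the right on $Z^2(\CL,B)$ by
\[ \Gamma^U(X,Y)=U^{-1}\big(\one Xt(U^{-1}(\one Y))\big)\,\Gamma(\two X,\two Y)\,U(\three X\three Y), \]
the set of orbits being $\CH^2(\CL,B)$. In particular, $\partial U:=\tilde\eps^{\,U}$ lies in $Z^2(\CL,B)$. The stabiliser $Z^1(\CL,B)=\{U\mid\partial U=\tilde\eps\}$ is the group of units of $\CB_{ver}(\CL)^{op}$, and is all of $\CB_{ver}(\CL)^{op}$ if $\CL$ is a left Hopf algebroid.
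\end{thm}
\begin{proof}
(1) For a $B$-bimodule map $U$, the translation $T_U$ is left $B^e$-linear and commutes with right multiplication by $t(b)$. We have $T_U(1)=s(U(1))$ and, by (\ref{mult}) and (\ref{tak}),
\[ T_U(Xs(b))=s(U(\one Xs(b)))\two X,\qquad T_U(X)s(b)=s(U(\one Xt(b)))\two X. \]
The counits of these two elements are $U(Xs(b))$ and $\eps(T_U(X)t(b))=U(Xt(b))$. So an invertible $U$ lies in $C^1(\CL,B)$ exactly when $T_U$ is a $B^e$-bimodule map fixing $1$. This property is closed under composition and inversion, and $T_{U\star V}=T_V\circ T_U$ by (\ref{T}). Hence $C^1(\CL,B)$ is a group.

(2) Let $U\in C^1(\CL,B)$ with inverse $V$. For a colinear product $m$, set
\[ m^U(X,Y)=T_U\big(m(T_V(X),T_V(Y))\big). \]
By part (1) and (\ref{T}), this is a colinear product and $m\mapsto m^U$ is a right action. It is the transport of $m$ along a bijection fixing $1$, so it is associative with unit $1$ whenever $m$ is. By Lemma~\ref{lem:prod}, it remains to see for $\Gamma\in Z^2(\CL,B)$ that $\eps\circ(m_\Gamma)^U$ equals $\Gamma^U$ and is invertible. Consider the 2-cochain
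\[ \hat V(X,Y)=\eps(T_V(X)T_V(Y))=V(Xt(V(Y))). \]
For any 2-cochain $\Lambda$, we have by (\ref{tak}) that
\[ \Lambda(T_V(X),T_V(Y))=V(\one X)\,\Lambda(\two Xs(V(\one Y)),\two Y)=(\hat V\star\Lambda)(X,Y). \]
Taking $\Lambda=U\circ m_\Gamma=\Gamma\star(U\circ m_0)$ gives
\[ \eps\circ(m_\Gamma)^U=\hat V\star\Gamma\star(U\circ m_0)=\Gamma^U. \]
Taking $\Lambda=\hat U$ gives $\hat V\star\hat U=\tilde\eps$, and likewise with $U,V$ exchanged. Also, $U\circ m_0$ has inverse $V\circ m_0$ by (\ref{mult}). All three factors of $\Gamma^U$ are therefore invertible. The cochain $\tilde\eps$ lies in $Z^2(\CL,B)$ as it corresponds to $m_0$, hence so does $\partial U$.

(3) We have $\partial U=\tilde\eps$ if and only if $m_0^U=m_0$, that is, if and only if $T_U$ is an algebra map. This holds if $U$ is a left bisection, by Lemma~\ref{lem:TR}. Conversely, it implies that $U=\eps\circ T_U$ is a vertical left bisection, by Lemma~\ref{lem:pull}. So the group $Z^1(\CL,B)$ equals $C^1(\CL,B)\cap\CB_{ver}(\CL)$. Every unit of $\CB_{ver}(\CL)$ lies in $C^1(\CL,B)$ by Definition~\ref{def:bis} and (\ref{bar}), so this is the group of units. The Hopf case then follows from Theorem~\ref{thm:main}.
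\end{proof}

\begin{rem}
Our wording differs from \cite{HM} in two small ways. The normalisation $U(1)=1$ is implicit there, through the identification of 1-cochains with extended vertical bisections. Also, $Z^1(\CL,B)$ is identified there with $\CB_{ver}(\CL)^{op}$ for any left bialgebroid, but without the Hopf condition one must pass to units. For example, let $B=k$ and $\CL=k[x]$ with $x$ grouplike. The character $x\mapsto0$ is a vertical left bisection with no convolution inverse, so it does not lie in $C^1(\CL,B)$.
\end{rem}

\end{document}
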